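\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\F}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The exact range of the number of solutions\\ of $p(z)\log|z|+q(z)=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p,q$ be coprime polynomials of degrees $m,n$, and let $d=\max\{m,n\}$.
Bergweiler and Eremenko proved that $p(z)\log|z|+q(z)=0$ has between $d$ and
$3d+2m$ solutions. They showed that the upper bound is attained if $n\le m$,
$m=0$, $n=2m$ or $n=3m$. We prove that for all $m,n$ every integer in this range
occurs. We also solve the problem when the orders of the poles of $q/p$ are
prescribed: the possible numbers are exactly $d,d+1,\dots,3d+2k$, where $k$ is
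the number of distinct nonzero roots of $p$. The extremal equations come from
transcendental antiholomorphic maps all of whose critical points are fixed.
\end{abstract}

\section{Introduction}

Let $p,q$ be coprime polynomials of degrees $m,n$, with $d=\max\{m,n\}\ge1$.
Let $N$ be the number of distinct solutions in $\C^*=\C\setminus\{0\}$ of
\begin{equation}\label{eq}
p(z)\log|z|+q(z)=0 .
\end{equation}
Bergweiler and Eremenko \cite{BE} proved that
\[
d\le N\le 3d+2m .
\]
They showed that the lower bound is always attained. They also gave explicit
examples attaining the upper bound when $n\le m$, $m=0$, $n=2m$ or $n=3m$.
To our knowledge these are the best known results on \eqref{eq}. They leave the
maximum open already for $(m,n)=(2,3)$ and $(1,4)$. For the analogous problems
about algebraic equations in $z$ and $\bar z$, see \cite{KS,KN,Ge} and the recent
papers \cite{LL,LRZ}.

We determine all possible values of $N$.

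\begin{theorem}\label{A}
For all $m,n\ge0$, not both zero, the values of $N$ for coprime polynomials of
degrees exactly $m$ and $n$ are precisely $d,d+1,\dots,3d+2m$.
\end{theorem}

Our main result takes multiplicities into account. With $f=2q/p$, equation
\eqref{eq} becomes
\[
g(z):=\log|z|^2+f(z)=0,
\]
and we write $N=N(f)$. A \emph{type} is a list of integers
$\mu=(\mu_0,\mu_\infty;\mu_1,\dots,\mu_k)$, where $k\ge0$,
$\mu_0,\mu_\infty\ge0$ and $\mu_1,\dots,\mu_k\ge1$, with sum $d\ge1$. Let
$\F_\mu$ be the set of rational functions with poles of orders $\mu_0$ at $0$ and
$\mu_\infty$ at $\infty$ (order $0$ means no pole), and with exactly $k$ further
poles $a_1,\dots,a_k\in\C^*$, of orders $\mu_1,\dots,\mu_k$. Thus $d=\deg f$, and
$k\le m$ is the number of distinct nonzero roots of $p$.

\begin{theorem}\label{B}
For every type $\mu$,
\[
\{N(f):f\in\F_\mu\}=\{d,d+1,\dots,3d+2k\}.
\]
\end{theorem}

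So $3d+2m$ can be replaced by $3d+2k$, and no further improvement in terms of the
orders of the poles is possible. The inequality $N\le 3d+2k$ needs only a closer
count in the argument of \cite{BE}. The substance of Theorems~\ref{A}
and~\ref{B} is that all the values occur. This rests on the following existence
theorem.

\begin{theorem}\label{C}
For every type $\mu$ there is $f\in\F_\mu$ such that $1+zf'(z)$ has $d+k$
distinct zeros, and $\log|z|^2+f(z)$ vanishes at each of them.
\end{theorem}

A type does not record the order of a zero of $f$ at $\infty$. For $n<m$ we
therefore do not claim that $n$ and the multiplicities of the roots of $p$ can be
prescribed simultaneously.

\paragraph{Method and credits.}
The upper bound uses the method of Khavinson and \'Swi\c{a}tek \cite{KS}, as
adapted in \cite{BE}. Proving sharpness by constructing a map with fixed critical
points is an idea of Geyer \cite{Ge}. Our topological model is a periodic version
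of the models for critically fixed anti-rational maps in \cite{GH,LLM}. The
insertion of extra sheets, and the counting of intersections with an invariant
graph, are in the spirit of Pilgrim and Tan \cite{PT}. We realize the model by
Thurston's iteration, following the scheme of Douady and Hubbard \cite{DH}.
Thurston's theorem itself does not apply, since our maps have essential
singularities. (For entire maps see \cite{HSS,vS}; we do not use these results.)
The estimates in Section~\ref{est} take the place of finite degree.

\section{The bounds}

Fix a type $\mu$ and put $\nu=d+k$. For $f\in\F_\mu$ let
$\Omega=\C^*\setminus\{a_1,\dots,a_k\}$ and
\[
W=1+zf',\qquad \omega=W\frac{dz}z=\frac{dz}z+df,\qquad
h(z)=\overline{e^{-f(z)}/z},\qquad
\Phi_f(\zeta)=-\overline{\zeta+f(e^\zeta)} .
\]
The rational function $W$ has degree $\nu$, and $W(0),W(\infty)\in\{1,\infty\}$.
Its $\nu$ zeros therefore lie in $\Omega$. They are the critical points of
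$h:\Omega\to\C^*$. The map $\Phi_f$ is a lift of $h$ under $\exp$, and it commutes
with $T(\zeta)=\zeta+2\pi i$.

The metric $|\omega|$ is complete on $\Omega$ and is the pullback of $|dw/w|$
under $h$. Hence $h$ is a covering map over the complement in $\C^*$ of its
critical values.

In the coordinate $\zeta=\log z$ we have $dg=W\,d\zeta+d\bar\zeta$. So $dg$ never
vanishes, and the Jacobian of $g$ is $|W|^2-1$. Call $f$ \emph{regular} if
$|W|\ne1$ at all zeros of $g$. Let $N^-$ be the number of zeros of $g$ with
$|W|<1$.

\begin{lemma}\label{bounds}
For $f\in\F_\mu$ we have $d\le N(f)\le d+2\nu=3d+2k$. If $f$ is regular, then
$N(f)=d+2N^-$.
\end{lemma}

\begin{proof}
A zero $x$ of $g$ is a fixed point of $h$. The holomorphic map $h^2=h\circ h$ has
multiplier $\lambda=|W(x)|^2$ there. It is not the identity near $x$, because its
domain is connected and $h$ is not injective on it. So the zeros of $g$ are
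isolated. They are finite in number since $g\to\infty$ at $\partial\Omega$.

Suppose $\lambda\le1$. Let $D$ be a small disc about $x$ if $\lambda<1$, and an
attracting petal of $h^2$ if $\lambda=1$ (see \cite{Mi}). All orbits in
$B=\bigcup_{j\ge0}h^{-j}(D)$ tend to $x$. We claim that $B$ contains a critical
value of $h$. Otherwise $\lambda\neq0$, and $h^2:h^{-2}(B)\to B$ is a covering. The
inverse $\chi$ of a Koenigs or Fatou coordinate satisfies
$h^2(\chi(u))=\chi(\lambda u)$ in a disc, or $h^2(\chi(u))=\chi(u+1)$ in a right
half-plane. By repeated lifting, $\chi$ extends to a nonconstant entire function
with values in $B$. It omits $0$ and the critical values, contrary to Picard's
theorem. This proves the claim. Hence at most $\nu$ zeros of $g$ have $|W|\le1$.

Since $dg\ne0$, near each zero $g$ has the form $(s,t)\mapsto(s,\varphi(s,t))$ in
suitable real coordinates. So the index of each zero is $-1$, $0$ or $1$. It is
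$1$ if $|W|>1$ and $-1$ if $|W|<1$. The winding numbers of $g$ around
$0,\infty,a_i$ are $-\mu_0,-\mu_\infty,-\mu_i$, so the indices add up to $d$. Thus
$N-d=\sum_x(1-\operatorname{index}x)$, and all the assertions follow.
\end{proof}

\section{Theorem \ref{C} implies Theorems \ref{A} and \ref{B}}

\begin{lemma}\label{ivt}
Let $f_\lambda\in\F_\mu$ be a holomorphic family over a connected open set
$\Lambda\subset\C^r$. Suppose that at each $\lambda$ the directional derivatives
$\dot f$ of the family include two functions $u$ and $u\ell$, where $u$ has no
zeros in the domain $\Omega$ of $f_\lambda$ and $\ell$ is a M\"obius
transformation. Then regular parameters are dense, and every integer between the
values of $N$ at two regular parameters is a value of $N$ on $\Lambda$.
\end{lemma}

\begin{proof}
By hypothesis, we can prescribe the values of $\dot f$ at two distinct points of
$\Omega$, or its value and derivative at one point. Hence
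$\mathcal Z=\{(z,\lambda):g_\lambda(z)=0\}$ is a smooth manifold of real dimension
$2r$, and $|W|^2-1$ vanishes to first order along a smooth hypersurface
$\Sigma\subset\mathcal Z$. The projection $\pi:\mathcal Z\to\Lambda$ is proper,
because the type is constant, and its critical set is $\Sigma$. Sard's theorem
gives the density of regular parameters.

At a point where $\pi|_\Sigma$ is an immersion, $\pi$ is a fold, that is, it has
the local form $(x,y)\mapsto(x,y^2)$ with $y\in\mathbb R$. By the area formula, the
image $E_1$ of the remaining points of $\Sigma$ has zero $(2r-1)$-dimensional
Hausdorff measure. At a fold point $(z,\lambda)$, the tangent hyperplane to the
image of $\Sigma$ is given by the condition that $\dot f(z)$ lies in the image of
$dg(z)$. For two different points $z$ these hyperplanes differ. So the set $E_2$
of parameters with at least two fold points lies in countably many submanifolds of
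codimension two. Thus $E_1\cup E_2$ has zero $(2r-1)$-dimensional measure, and
$\Lambda'=\Lambda\setminus(E_1\cup E_2)$ is connected.

Over a point $\lambda\in\Lambda'$ there is at most one point of $\Sigma$, and it is
a fold point. So $|N-N(f_\lambda)|\le1$ near $\lambda$. If an integer $v$ is not a
value of $N$, then $\{N<v\}$ and $\{N>v\}$ partition $\Lambda'$ into open sets.
One of them is therefore empty. As $\Lambda'$ contains all regular parameters, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $f$ from Theorem~\ref{C}, and a M\"obius transformation $\ell$ whose pole is
a pole of $f$. Consider the family $f+s\ell+t$, $(s,t)\in\C^2$, omitting the value
of $s$ (if any) for which that pole cancels. Lemma~\ref{ivt} applies with $u=1$.

The $\nu$ zeros of $g$ with $W=0$ are nondegenerate, so they persist under
perturbation. Regular parameters near $(0,0)$ thus have $N^-\ge\nu$, and so
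$N=3d+2k$ by Lemma~\ref{bounds}. For $s=0$ and $t=iR$ with $R$ large, all zeros
satisfy $\im f=-R$. They lie near the poles of $f$, where $|W|>1$. This parameter
is regular and has $N=d$. Lemmas~\ref{bounds} and~\ref{ivt} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $n\ge m$, apply Theorem~\ref{B} to the type $(0,n-m;1,\dots,1)$ with $k=m$. For
$n=m$ we also need $f(\infty)\ne0$. This can be arranged by replacing $f(z)$ with
$f(cz)+2\log c$, $c>0$, which does not change $N$.

Let $n<m$. Let $\Lambda$ be the set of coprime pairs $(p,q)$ of degrees $m,n$ such
that the roots of $p$ are simple and nonzero. It is Zariski open, hence connected.
Lemma~\ref{ivt} applies with $\ell=z$, and with $u=1/p$ if $n\ge1$ or $u=1/p^2$ if
$n=0$. It remains to find regular parameters with $N=5m$ and $N=m$.

For the first we follow \cite[Examples 2, 3]{BE}. For
$f=12\log2/(m(8z^m+1))$, the $2m$ points with $z^m\in\{1/16,1/4\}$ are zeros of
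$g$, and $W=1-\frac83\log2\in(-1,1)$ at each. Multiply $f$ by
$1+\varepsilon z^n$ with small $\varepsilon\neq0$, and pass to a nearby regular
parameter. Then $N^-\ge2m$, so $N=5m$.

For the second, take $f_0$ in the family with simple zeros in $\C$ and
$f_0(0)\notin\mathbb R$. Let $f=cf_0$ with $c\to+\infty$, and let $z_c$ be zeros
of $g$ tending to $x\in\Ch$ along a subsequence. As $f_0(z_c)$ is real, $x\ne0$.
If $x\in\C^*$, then $f_0(x)=0$ and $W(z_c)=1+cz_cf_0'(z_c)\to\infty$. If
$x=\infty$, then
\[
W(z_c)=1-\frac{z_cf_0'(z_c)}{f_0(z_c)}\log|z_c|^2\to\infty,
\]
because $zf_0'/f_0\to n-m\neq0$. So for large $c$ all zeros have $|W|>1$, and
$N=m$.
\end{proof}

The rest of the paper proves Theorem~\ref{C}. If $\nu=1$, take $f=z+1$ or
$f=-1/z-1$. From now on $\nu\ge2$.

\section{A topological model}

\subsection*{Construction}
We define a $T$-invariant graph $\tilde G\subset\C$. If $k=0$, it is the imaginary
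axis, regarded as a single \emph{side}. If $k\ge1$, it is the ladder formed by the
lines $\re\zeta=0$ and $\re\zeta=1$ and the rungs $[0,1]+2\pi il/k$,
$l\in\mathbb Z$. Its \emph{sides} are then the sides of its rectangles. The faces
of $\tilde G$ are a left half-plane, a right half-plane, and $k$ orbits of
rectangles under $T$. Two faces have at most one side in common.

Choose distinct points in the interiors of vertical sides, and assign each to one
of its two adjacent faces. Do this $T$-equivariantly, so that the left half-plane
receives $\mu_0$ points per period, the right half-plane receives $\mu_\infty$
points per period, and each rectangle of the $i$-th orbit receives $\mu_i-1$
points. The \emph{vertices} are these points together with the endpoints of the
rungs. There are $\nu$ vertices modulo $T$, and we may assume that $0$ is one of
them. Put
\[
G=\exp\tilde G,\qquad P=\{0,\infty\}\cup\{e^v: v\text{ a vertex}\}.
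\]
Then $1\in P$ and $|P|=\nu+2\ge4$.

For each face $U$ we construct a bordered surface $X_U$ with a projection $\pi_U$
to the plane. Start with the \emph{base sheet} $\C\setminus U$. For each vertex $v$
assigned to $U$, slit the base sheet along the horizontal ray from $v$ pointing
away from $U$. Take a new copy of $\C$, slit along the same ray, and glue it in
crosswise. The rays are disjoint, and $\pi_U$ identifies $\partial X_U$ with
$\partial U$.

Topologically, each gluing inserts a sector. If $U$ is a half-plane, then $X_U/T$
is a half-open cylinder, as is $\overline U/T$. If $U$ is a rectangle, we add to
$X_U$ one point over $\infty$ and obtain a closed disc. So we can choose,
$T$-equivariantly, homeomorphisms $\iota_U:\overline U\to X_U$ equal to the
identity on $\partial U$. They reverse orientation. Define
\[
\Phi:\C\to\Ch,\qquad \Phi=\pi_U\circ\iota_U\ \text{ on }\overline U .
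\]

The map $\Phi$ commutes with $T$ and fixes $\tilde G$ pointwise. At a point of
$\tilde G$ other than a vertex, it is a local homeomorphism interchanging the two
banks of $\tilde G$. At a vertex it has local degree $2$: the angles of the
surfaces $X_U$ there are $3\pi,\pi$ at an assigned point, and
$3\pi/2,3\pi/2,\pi$ at the end of a rung. In each rectangle of the $i$-th orbit it
takes the value $\infty$ at one point, with local degree $\mu_i$. Everywhere else
it is a local homeomorphism. Define $F$ by $F(e^\zeta)=e^{\Phi(\zeta)}$ wherever
$\Phi(\zeta)\ne\infty$.

Call a homeomorphism $\phi$ of $\Ch$ \emph{normalized} if it preserves orientation
and fixes $0,1,\infty$. Let $\tilde\phi$ be its lift under $\exp$ with
$\tilde\phi(0)=0$. This lift commutes with $T$.

\begin{lemma}\label{start}
There are $f_0\in\F_\mu$ and a normalized $\phi_1$ with
$\Phi=\Phi_{f_0}\circ\tilde\phi_1$.
\end{lemma}

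\begin{proof}
Give the plane the complex structure for which $A=-\overline\Phi$ is meromorphic.
Since $A\circ T=A+2\pi i$, this structure and the form $dA$ descend to the
cylinder $\C/T$.

Consider the left end. If $\mu_0=0$, it is a half-infinite flat cylinder, hence a
puncture at which $dA$ has a simple pole. If $\mu_0\ge1$, cut each inserted plane
along the line containing its slit. The end then consists of $2\mu_0$ half-planes,
alternately upper and lower, and $\mu_0$ half-strips, glued cyclically by
translations along horizontal rays. This is the standard flat model of a puncture
at which $dA$ has a pole of order $\mu_0+1$; see \cite[\S\S2.2, 3.3]{Bo}. The same
applies to the right end, with $\mu_\infty$.

By uniformization there is a normalized $\phi_1$ such that
$A\circ\tilde\phi_1^{-1}$ is meromorphic in the usual sense. Write this function
as $\zeta+f_0(e^\zeta)$. Then $f_0$ is meromorphic in $\C^*$, with poles of orders
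$\mu_1,\dots,\mu_k$. The form $dz/z+df_0$ has poles of orders $\mu_0+1$ and
$\mu_\infty+1$ at $0$ and $\infty$. Hence $f_0\in\F_\mu$.
\end{proof}

\subsection*{Preimages of curves}
A \emph{curve} will mean a simple closed curve in $\Ch\setminus P$ with at least
two points of $P$ in each complementary component. A \emph{multicurve} is a
nonempty set of disjoint, pairwise non-isotopic curves. By Lemma~\ref{start}, $F$
is a covering over $\Ch\setminus P$, so isotopies of multicurves lift under $F$.

\begin{lemma}\label{comb}
Let $\Gamma$ be a multicurve such that each $\gamma\in\Gamma$ is isotopic in
$\Ch\setminus P$ to a closed component $\gamma'$ of $F^{-1}(\bigcup\Gamma)$. Then
$\gamma'$ is unique, and $F$ maps it onto its image with degree at least $2$.
\end{lemma}

\begin{proof}
By an isotopy, put $\Gamma$ in minimal position with respect to the edges of $G$
\cite[\S1.2]{FM}. Thus each $\gamma\in\Gamma$ is transverse to $G$, and
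$i(\gamma)=|\gamma\cap G|$ is minimal in its isotopy class. We have
$i(\gamma)\ge1$, since each face of $G$ is a disc containing at most one point of
$P$.

As $F$ fixes $G$ pointwise, $F^{-1}(\bigcup\Gamma)$ meets $G$ exactly in the
$\sum i(\gamma)$ points of $G\cap\bigcup\Gamma$. A component isotopic to $\gamma$
contains at least $i(\gamma)$ of them. So each $\gamma'$ is unique, and the
$\gamma'$ together contain all these points. Since these points are fixed, the map
$\gamma\mapsto F(\gamma')$ from $\Gamma$ to $\Gamma$ is onto, hence bijective.
Consequently
\[
\gamma'\cap G=\delta\cap G,\qquad\text{where }\delta=F(\gamma').
\]

Suppose that $F:\gamma'\to\delta$ is injective. Then no point of
$\gamma'\setminus G$ is mapped into $G$. Let $\tilde\gamma'$ be a component of
$\exp^{-1}(\gamma')$. Let $\beta$ be an open arc of $\tilde\gamma'$ between
consecutive crossings $x,y$ of $\tilde G$. It lies in a face $U$. The arc
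$\Phi(\beta)$ also joins $x$ to $y$, and lies in a face $U'$. Since $\Phi$
interchanges the banks of $\tilde G$ at $x$ and at $y$, both points lie on the
unique common side $e$ of $U$ and $U'$. We claim:
\begin{quote}
$(*)$ The segment $[x,y]$ contains a vertex, and all its vertices are assigned
to~$U'$.
\end{quote}
If there were no vertex, $\Phi(\beta)\cup[x,y]$ would bound a bigon, contrary to
minimal position. Suppose next that a vertex in $[x,y]$ is assigned to $U$. Then
$e$ is vertical. The slits of $X_U$ starting on $e$ cut $U'$ into horizontal
pieces, and no other slit of $X_U$ meets $U'$. Let $D$ be the piece adjacent to
$x$. The component of $\pi_U^{-1}(U')$ adjacent to $x$ consists of at most three
parts: $D$ itself, in the base sheet; the part of $U'$ above $D$, in the plane
inserted along the upper boundary of $D$; and the part of $U'$ below $D$, in the
plane inserted along the lower boundary. Its closure meets $\partial X_U$ only in
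$\overline D\cap e$, which does not contain $y$. But this component contains
$\iota_U(\beta)$, which ends at $y$. This contradiction proves $(*)$.

Apply this to successive arcs of $\tilde\gamma'$. All crossings lie on the same
side $e$, and the arcs lie alternately in $U$ and $U'$. By $(*)$, neither of the
segments spanned by two successive arcs contains the other. So the crossings
proceed monotonically along $e$. Hence $\tilde\gamma'$ is not closed. It is
therefore $T$-invariant, so $e$ is unbounded and $k=0$.

Let $V_0,V_\infty\subset P$ be the images of the vertices assigned to the left and
to the right half-plane. By $(*)$ both sets are nonempty, and $\gamma'$ separates
$\{0\}\cup V_0$ from $\{\infty\}\cup V_\infty$. The arcs of $\Phi(\tilde\gamma')$
span the same segments in the opposite half-planes. So $\delta$ separates
$\{0\}\cup V_\infty$ from $\{\infty\}\cup V_0$. These two partitions of $P$ are
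different, and they cannot be induced by disjoint curves. This is a contradiction,
since they are induced by $\gamma,\delta\in\Gamma$.
\end{proof}

\section{A priori estimates}\label{est}

In this section $C$ denotes positive constants depending only on $\mu$. For
$L\ge2$, call $f\in\F_\mu$ \emph{$L$-bounded} if
\[
\bigl|\log|c|\bigr|\le L\quad\text{and}\quad|f(c)|\le L
\qquad\text{for every zero $c$ of $W$.}
\]
Put $Z_f=\{0,\infty\}\cup W^{-1}(0)$. Let $Y_f$ be the set of $z\in\Omega$ such
that $h(z)$ is not a critical value of $h$. Note that $\omega$ has residue $1$ at
$0$ and residue $0$ at each $a_i$. In particular, $W$ has mean value $1$ on every
circle $|z|=s$ in $\Omega$.

\begin{lemma}\label{poles}
For $f\in\F_\mu$ we have $C^{-1}\min|c|\le|a_i|\le C\max|c|$, where $c$ runs over
the zeros of $W$.
\end{lemma}

\begin{proof}
Replacing $f(z)$ by $-f(1/z)$ replaces $W(z)$ by $W(1/z)$, so it suffices to prove
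the first inequality. If it fails, then by rescaling $z$ we obtain a sequence in
$\F_\mu$ with a pole at $1$, for which all zeros of $W$ tend to $\infty$. Along a
subsequence, suitable constant multiples of the forms $\omega$ converge off a
finite set to $dz/B(z)$, where $B$ is a polynomial with $B(0)=B(1)=0$.

The residues of $dz/B$ in $\C^*$ vanish. So does its residue at $\infty$, as
$\deg B\ge2$, and hence so does its residue at $0$. Thus $1/B=R'$ with $R$ rational
and $R(\infty)=0$. Counting poles gives $\deg R\le\deg B-2$. But $R$ has a zero of
order $\deg B-1$ at $\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{level}
Let $f$ be $L$-bounded. Every Jordan curve on which $|f|>CL$ bounds a disc in
$\Ch$ that contains no zero of $W$ and at most one of the points $0,\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{poles} and the factorization of $W$, there are $r=e^{-L}/C$ and
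$\kappa\ne0$ such that
\[
W(z)=\kappa z^{-\mu_0}(1+\eta(z)),\qquad|\eta(z)|\le\frac{|z|}{10r}
\qquad(|z|\le r).
\]
If $\mu_0=0$, then $\kappa=1$. If $\mu_0>0$, taking mean values gives
$|\kappa z^{-\mu_0}|\ge10$, so $|W|\ge9$ for $|z|\le r$. The same argument applies
at $\infty$. Therefore, on the set $E=W^{-1}([0,1])$,
\[
|W(z)-1|\le\min\Bigl\{1,\ \frac{|z|}r,\ \frac1{r|z|}\Bigr\}.
\]
The set $E$ lies on the real algebraic curve $\im W=0$, of degree at most $2\nu$.
By Crofton's formula, its length in any annulus $s\le|z|\le2s$ is at most $Cs$.
Summing over dyadic annuli gives
\[
\int_E|df|=\int_E|W-1|\frac{|dz|}{|z|}\le CL .
\]
By lifting the segment $[0,1]$, every point of $\Ch$ where $W=1$ is joined to a
zero of $W$ by an arc in $E$. So $|f|\le CL$ at all such points. They include the
zeros of $f'$ in $\C^*$, and also $0$ and $\infty$ when these are not poles.

Choose $R=CL\ge L$ larger than all these values of $|f|$. Then $f$ is unbranched
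over $R<|w|<\infty$. So each component of $\{|f|>R\}$ is a disc containing exactly
one pole. Such a component contains no zero of $W$, and it contains $0$ or
$\infty$ only if that point is its pole. The lemma follows.
\end{proof}

The complement of $Y_f$ is infinite. The next lemma shows that it nevertheless
affects only a small part of a long essential annulus.

\begin{lemma}\label{ann}
Let $f$ be $L$-bounded, let $b\in\C$, and let $I$ be an interval. Suppose that each
circle $\sigma_t=\{|z-b|=e^t\}$, $t\in I$, has at least two points of $Z_f$ in each
complementary component. Then $\{t\in I:\sigma_t\not\subset Y_f\}$ can be covered
by at most $C$ intervals of total length at most $C\log L$.
\end{lemma}

\begin{proof}
Put $u=z-b$ and write $\omega=\rho(u)\,du/u$. The rational function $\rho$ has
degree at most $C$. Discard all $t$ within a large constant distance of some
$\log|u_0|$, where $u_0\in\C^*$ is a zero or pole of $\rho$. At most $C$ intervals
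$J$ remain. On the annulus $\log|u|\in J$, factorization gives
\[
\rho(u)=\kappa u^\alpha(1+\eta(u)),\qquad|\eta|\le\frac1{20(|\alpha|+1)},
\]
with $\kappa\ne0$ and an integer $\alpha$, $|\alpha|\le C$. This annulus lies in
$\Omega$. Also $|z|\ge|u|/2$ on it, because $-b$ is a pole of $\rho$ if $b\ne0$.
It suffices to prove the assertion for each $J$.

\emph{The case $\alpha=0$.} The period of $\omega$ on $\sigma_t$ is nonzero, so it
equals $2\pi i$. It follows that $\re\rho>0$. A primitive of $\omega$, as a
function of $\log u$, thus has derivative with positive real part on a vertical
strip. So it is injective there, and it commutes with $T$. Hence $ze^{f(z)}$, and
with it $h$, is injective on the annulus. At most $\nu$ points of the annulus lie
outside $Y_f$.

\emph{The case $\alpha\ne0$.} Put $\lambda(t)=|\kappa|e^{\alpha t}$. Divide the
part of the annulus where $\lambda\le1$ into $4|\alpha|$ equal sectors. On each
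sector, $w=u^\alpha$ is a coordinate ranging over a quarter annulus. Any two points
$w_1,w_2$ of it can be joined within it by a path of length at most $3|w_1-w_2|$.
Since $\omega=(\kappa/\alpha)(1+\eta)\,dw$, we get
\[
0<\Bigl|\int_{w_1}^{w_2}\omega\Bigr|\le2|\kappa|\,|w_1-w_2|\le4<2\pi
\qquad(w_1\ne w_2).
\]
So $h$ is injective on each sector, and each sector has at most $\nu$ points
outside $Y_f$.

It remains to show that the part of $J$ where $\lambda\ge1$ has length at most
$C\log L$. Let $t,t'\in J$ with $\lambda(t')=\lambda(t)/2$. By Lemma~\ref{level},
both $\sigma_t$ and $\sigma_{t'}$ contain a point where $|f|\le CL$. Join these
points by a path between the two circles with $\int|du/u|\le\pi+\log2<4$. Along
this path,
\[
\frac{\lambda(t)}{2|\alpha|}-\frac{4\lambda(t)}{20|\alpha|}
\le\Bigl|\int\omega\Bigr|
=\Bigl|\int df+\int\frac{dz}z\Bigr|\le2CL+8 .
\]
So $\lambda(t)\le CL$ for all $t\in J$ outside a subinterval of length at most
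$\log 2$. This gives the required bound.
\end{proof}

\begin{lemma}\label{compact}
Let $f_j\in\F_\mu$ be $L$-bounded, with $L$ fixed. Suppose that the zeros of
$W_j=1+zf_j'$ converge to $\nu$ distinct points $c_1,\dots,c_\nu$. Then a
subsequence of $(f_j)$ converges to some $f\in\F_\mu$, and the zeros of $1+zf'$ are
$c_1,\dots,c_\nu$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. By Lemma~\ref{poles}, the poles $a_{i,j}$ of $f_j$
converge to points $a_i\in\C^*$, which might coincide with each other or with some
$c_l$. Write
\[
W_j=\kappa_jW_j^*,\qquad
W_j^*=\frac{\prod_l(z-c_{l,j})}{z^{\mu_0}\prod_i(z-a_{i,j})^{\mu_i+1}} .
\]
Then $W_j^*\to W^*\not\equiv0$ locally uniformly in
$\Omega^*=\C^*\setminus\{a_1,\dots,a_k\}$. Since $W_j$ has mean value $1$, the
$\kappa_j$ are bounded away from $0$.

Since $\nu\ge2$, a small circle about $c_l$ separates two zeros of $W_j$ for large
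$j$. By Lemma~\ref{level},
\begin{equation}\label{circle}
\min|f_j|\le CL\quad\text{on each such circle, for large $j$.}
\end{equation}
If $\kappa_j\to\infty$, then $z(f_j/\kappa_j)'\to W^*$. So $f_j/\kappa_j$ tends in
$\Omega^*$ to $\infty$ or to a nonconstant function. Both contradict
\eqref{circle}. Hence $\kappa_j\to\kappa\in\C^*$. Again by \eqref{circle}, $f_j$
does not tend to $\infty$. So $f_j\to f$ in $\Omega^*$, where $f$ is rational of
degree at most $d$ and $1+zf'=\kappa W^*$.

Suppose that $r\ge1$ of the poles, of total order $s$, tend to a point $a$. Then
$W^*$ has a pole of order at least $s+r-1\ge1$ at $a$, so $f(a)=\infty$. By
\eqref{circle}, $a$ is none of the $c_l$. Thus $W^*$ has a pole of order $s+r$ at
$a$, and $f$ has one of order $s+r-1$. The orders of the poles of $f$ at $0$ and
$\infty$ are $\mu_0$ and $\mu_\infty$. Now $\deg f\le d$ forces $r=1$ at every such
$a$. So $f\in\F_\mu$.
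\end{proof}

\section{Proof of Theorem \ref{C}}

\subsection*{The iteration}
If $\psi$ is normalized and $K$-quasiconformal, then
\begin{equation}\label{qc}
|\tilde\psi(\zeta)-\zeta|\le C_K(1+|\re\zeta|).
\end{equation}
Indeed, the maps $u\mapsto\tilde\psi(\zeta+u)-\tilde\psi(\zeta)$ are
$K$-quasiconformal and fix $0$ and $2\pi i$. So they are uniformly bounded on
$|u|\le2\pi$. Since $\tilde\psi(\zeta)-\zeta$ is $T$-periodic, \eqref{qc} follows.

\begin{lemma}\label{pull}
Let $f\in\F_\mu$, and let $\psi$ be normalized and quasiconformal. Let
$\psi^\sharp$ be the normalized quasiconformal map with the same Beltrami
coefficient as $\overline{\psi\circ h}$. Then $\psi^\sharp$ has the same maximal
dilatation as $\psi$, and
$\tilde\psi\circ\Phi_f=\Phi_{f^\sharp}\circ\widetilde{\psi^\sharp}$ for some
$f^\sharp\in\F_\mu$.
\end{lemma}

\begin{proof}
The statement on dilatations is clear. The map
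$\tilde\psi\circ\Phi_f\circ(\widetilde{\psi^\sharp})^{-1}$ is antimeromorphic and
commutes with $T$. So it equals $\Phi_{f^\sharp}$ with $f^\sharp$ meromorphic in
$\C^*$. The poles of $f^\sharp$ in $\C^*$ are the points $\psi^\sharp(a_i)$, of
orders $\mu_i$. By \eqref{qc}, applied to $\psi$ and $(\psi^\sharp)^{-1}$, the
function $f^\sharp$ grows at most like a power at $0$ and $\infty$. So it is
rational.

To find its orders at $0$ and $\infty$, multiply the Beltrami coefficient of
$\psi$ by $t\in[0,1]$. This gives a continuous family of rational functions from
$f$ to $f^\sharp$. Their Laurent coefficients at $0$ and $\infty$ are continuous in
$t$, so the two pole orders are lower semicontinuous. Their sum is constant,
because the number of critical points of the associated maps $h$, counted with
multiplicity, is constant. Hence both orders are constant.
\end{proof}

We construct normalized homeomorphisms $\phi_j$ and functions $f_j\in\F_\mu$ with
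\begin{equation}\label{it}
\tilde\phi_j\circ\Phi=\Phi_{f_j}\circ\tilde\phi_{j+1}\qquad(j\ge0).
\end{equation}
Start with $\phi_0=\mathrm{id}$ and with $f_0,\phi_1$ from Lemma~\ref{start}. Put
$P_j=\phi_j(P)$, and suppose that \eqref{it} holds for $j$. Let $\psi_j$ be the
Teichm\"uller extremal map isotopic to $\phi_{j+1}\circ\phi_j^{-1}$ relative to
$P_j$, and let $K_j$ be its maximal dilatation. Write
$\phi_{j+1}=\psi_j\circ\phi_j\circ\theta$, where $\theta$ is isotopic to the
identity relative to $P$.

Lift this isotopy under the covering $F$. The lift extends to the sphere, fixing
each point of the closed countable set $\Ch\setminus F^{-1}(\Ch\setminus P)$, which
contains $P$. We obtain $\theta'$, isotopic to the identity relative to $P$, with
$\theta\circ F=F\circ\theta'$. Hence
$\tilde\theta\circ\Phi=\Phi\circ\tilde\theta'$. Apply Lemma~\ref{pull} to $f_j$ and
$\psi_j$, and put
\[
f_{j+1}=f_j^\sharp,\qquad
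\phi_{j+2}=\psi_j^\sharp\circ\phi_{j+1}\circ\theta' .
\]
Then \eqref{it} holds for $j+1$. Moreover $\psi_{j+1}$ is isotopic to
$\psi_j^\sharp$ relative to $P_{j+1}$, so $K_{j+1}\le K_j$.

Write $g_j,h_j,Y_j$ for the objects associated with $f_j$. By \eqref{it},
$Z_{f_j}=P_{j+1}$, and the critical values of $h_j$ are the points of
$P_j\cap\C^*$. For a vertex $v$ put $\zeta=\tilde\phi_j(v)$ and
$\zeta'=\tilde\phi_{j+1}(v)=\tilde\psi_j(\zeta)$. Then $\Phi_{f_j}(\zeta')=\zeta$.
So at the critical point $c=e^{\zeta'}$ we have
\begin{equation}\label{val}
f_j(c)=-2\re\zeta-(\tilde\psi_j(\zeta)-\zeta),\qquad
g_j(c)=\overline{\tilde\psi_j(\zeta)-\zeta}.
\end{equation}
We shall show that along a subsequence the sets $P_j$ do not degenerate, and then
that $K_j\to1$.

\subsection*{A nondegenerate subsequence}
Give $S_j=\Ch\setminus P_j$ its hyperbolic metric. For a curve $\gamma$ let
$w_j(\gamma)=\pi/\ell$, where $\ell$ is the length of the geodesic of $S_j$
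isotopic to $\phi_j(\gamma)$. Put $M_j=\max_\gamma w_j(\gamma)$. The modulus of
$\{r<|z|<R\}$ is taken to be $\frac1{2\pi}\log(R/r)$. We use the following standard
facts; see \cite{DH,Hu} and \cite[Theorem 2.1]{Mc}.
\begin{enumerate}
\item[(a)] An annulus homotopic to a closed geodesic of length $\ell$ has modulus
at most $\pi/\ell$. A simple closed geodesic of length $\ell$ has a collar of
modulus at least $\pi/\ell-1$.
\item[(b)] There is an absolute $\varepsilon_0>0$ such that closed geodesics
shorter than $\varepsilon_0$ are multiples of simple ones, and distinct simple ones
of this kind are disjoint.
\item[(c)] A $K$-quasiconformal map changes the lengths of closed geodesics by a
factor of at most $K$. Thus $K_0^{-1}w_j\le w_{j+1}\le K_0w_j$.
\item[(d)] An annulus in $\C$ of large modulus contains an essential round annulus
$\{r<|z-b|<R\}$ whose modulus is smaller by at most an absolute constant.
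\end{enumerate}

\begin{lemma}\label{thick}
$\liminf_{j\to\infty}M_j<\infty$.
\end{lemma}

\begin{proof}
By (a), consecutive elements of $\{\log|z|:z\in P_j\cap\C^*\}$ differ by at most
$2\pi M_j$. Also $1\in P_j$. So \eqref{qc} and \eqref{val} show that
\begin{equation}\label{Lb}
f_j\text{ is }C(1+M_j)\text{-bounded},
\end{equation}
where $C$ now depends on $\mu$ and $K_0$.

Suppose that $M_j\to\infty$. Then $M_{j+1}\ge M_j$ for infinitely many $j$, and we
consider only such $j$. By (b), $S_j$ has at most $\nu-1$ simple closed geodesics
shorter than $\varepsilon_0$. List their values of $w_j/M_j$ in decreasing order,
and pass to a subsequence along which these ratios converge. Let $\Gamma_j$ be the
multicurve corresponding to the positive limits. Then, for some fixed $\tau>0$,
\[
w_j\ge\tau M_j\ \text{ on }\Gamma_j,\qquad
w_j=o(M_j)\ \text{ uniformly on all other isotopy classes.}
\]
Choose the curves of $\Gamma_j$ so that their images under $\phi_j$ are geodesics.

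Let $\gamma\in\Gamma_j$. By (c), $w_{j+1}(\gamma)\ge\tau M_j/K_0$. By (a) and (d),
$S_{j+1}$ contains a round annulus homotopic to $\phi_{j+1}(\gamma)$, of modulus at
least $w_{j+1}(\gamma)-O(1)$. Remove from it all concentric circles that are not
contained in $Y_j$. By \eqref{Lb} and Lemma~\ref{ann}, at most $C$ of the remaining
components $B$ have total modulus at least $w_{j+1}(\gamma)-O(\log M_j)$. We keep
only these, and we discard those of modulus at most $\pi/\varepsilon_0$, at a cost
of $O(1)$.

We have $Y_j\subset S_{j+1}$, and the core of $B$ is essential and nonperipheral in
$S_{j+1}$. So it is homotopic in $Y_j$ to a simple closed geodesic $\gamma_B$ of
$Y_j$, of length at most $\pi/\operatorname{mod}B<\varepsilon_0$. Different $B$
give different geodesics, because a point outside $Y_j$ lies between them. The
covering $h_j:Y_j\to S_j$ is a local isometry. By (b), it maps $\gamma_B$ with some
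degree $D$ onto a simple closed geodesic $\phi_j(\delta)$. Thus
$\operatorname{mod}B\le w_j(\delta)/D$. The annuli with $\delta\notin\Gamma_j$
contribute $o(M_j)$ in total. By \eqref{it} we conclude that
\begin{equation}\label{sum}
w_{j+1}(\gamma)\le\sum_{\gamma'}\frac{w_j(F(\gamma'))}{\deg(F|_{\gamma'})}+o(M_j),
\end{equation}
where $\gamma'$ runs over the closed components of $F^{-1}(\bigcup\Gamma_j)$
isotopic to $\gamma$.

The left side is at least $\tau M_j/K_0$. So for large $j$ the sum is nonempty for
every $\gamma\in\Gamma_j$, and Lemma~\ref{comb} applies to $\Gamma_j$. The sum in
\eqref{sum} therefore has one term, which is at most $M_j/2$. For classes outside
$\Gamma_j$ we have $w_{j+1}=o(M_j)$ by (c). Hence $M_{j+1}\le M_j/2+o(M_j)$,
contrary to $M_{j+1}\ge M_j$.
\end{proof}

\subsection*{Passing to the limit}
Take a subsequence along which $M_j$, and hence $M_{j+1}$, is bounded. The sets
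$P_j$ and $P_{j+1}$ contain $0,1,\infty$. A collision of points in either set would
produce essential annuli of unbounded modulus, which (a) excludes. So we may assume
that $P_j\to P'$ and $P_{j+1}\to P''$, where $P'$ and $P''$ have $\nu+2$ points
each. By \eqref{Lb} and Lemma~\ref{compact}, we may also assume that
$f_j\to f\in\F_\mu$, where the zeros of $1+zf'$ are the $\nu$ points of
$P''\cap\C^*$. Let $g$ and $h$ be associated with $f$.

We claim that $K=\lim K_j$ equals $1$. Suppose that $K>1$. By Teichm\"uller's
theorem, $\psi_j$ has Beltrami coefficient $t_j|Q_j|/Q_j$. Here
$t_j=(K_j-1)/(K_j+1)\to t>0$, and $Q_j\,dz^2$ is a quadratic differential on $\Ch$
whose poles are simple and lie in $P_j$. After multiplying by positive constants
and passing to a subsequence, $Q_j\to Q\not\equiv0$, where $Q\,dz^2$ has only simple
poles. The Beltrami coefficients of $\psi_j^\sharp$ then converge almost everywhere
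to
\[
t\,\frac{|Q^\sharp|}{Q^\sharp},\qquad
Q^\sharp=\overline{(Q\circ h)\,(\partial_{\bar z}h)^2}.
\]
So $\psi_j^\sharp$ converges uniformly to the normalized map $\chi$ with this
coefficient. Its maximal dilatation is $K$.

The differential $Q\,dz^2$ has at least four poles, hence one at a point
$w\in\C^*$. The function $\bar h$ omits $0$ and $\infty$, and it has an essential
singularity at each pole of $f$. By Picard's theorem, $h$ takes the value $w$
infinitely often. Only finitely many of these $w$-points are critical. So the
function $Q^\sharp$, which is meromorphic in $\Omega$, has infinitely many poles.
In particular its quotient by a rational function cannot be positive almost
everywhere, since that quotient would be constant. By Teichm\"uller's uniqueness
theorem, $\chi$ is not extremal relative to $P''$. It is therefore isotopic
relative to $P''$ to a map $\chi_1$ of maximal dilatation less than $K$.

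Choose diffeomorphisms $\alpha_j,\beta_j$ of the sphere, tending to the identity in
$C^1$, such that $\beta_j(P_{j+1})=P''$ and
$\alpha_j\circ\chi\circ\beta_j=\psi_j^\sharp$ on $P_{j+1}$. The homeomorphisms
$(\psi_j^\sharp)^{-1}\circ\alpha_j\circ\chi\circ\beta_j$ fix $P_{j+1}$ and tend
uniformly to the identity. For large $j$ they are thus isotopic to the identity
relative to $P_{j+1}$. Hence $\psi_{j+1}$ is isotopic to
$\alpha_j\circ\chi_1\circ\beta_j$ relative to $P_{j+1}$. This gives $K_{j+1}<K$ for
large $j$, which is impossible because $K_j$ decreases to $K$.

Thus $K=1$, and $\tilde\psi_j\to\mathrm{id}$ locally uniformly. The points $\zeta$
in \eqref{val} stay in a compact set modulo $T$. So the second formula in
\eqref{val} gives $g(c)=0$ for every $c\in P''\cap\C^*$. These are the $d+k$
distinct zeros of $1+zf'$. This proves Theorem~\ref{C}, and with it
Theorems~\ref{A} and~\ref{B}. \qed

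\end{document}
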